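\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tef}{transcendental entire function}
\newcommand{\mconn}{multiply connected}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Annular itineraries without exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rippon and Stallard proved that every {\tef} $f$ has a sequence of annuli, each covering the next, infinitely many of which cover all their predecessors with at most one exception. We remove the exception. We then determine all the annular itineraries of $f$, up to an error of $1$ in each term, by an explicit rule that depends only on where $|f|\le 1$. For many functions the description is exact, but an example shows that in general no rule with finite memory is exact. We also answer a question of Rippon and Stallard about orbits with a prescribed rate of growth.
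\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $f$ is a {\tef} and $f^n$ is its $n$th iterate. The {\it Fatou set} $F(f)$ is the largest open set on which the iterates form a normal family, and the {\it Julia set} is $J(f)=\C\setminus F(f)$. We refer to \cite{B} for the basic theory and to \cite{BR} for a survey of orbits that tend to infinity.

Let $M(r)$ and $m(r)$ be the maximum and minimum of $|f|$ on $\{|z|=r\}$. For large $R$, the plane is partitioned by the sets
\[
A_0(R)=\{z:|z|<R\},\qquad A_n(R)=\{z:M^{n-1}(R)\le |z|<M^n(R)\},\quad n\ge1.
\]
Following Rippon and Stallard \cite{RS15}, we call $s_0s_1\ldots$ the {\it annular itinerary} of $z$ with respect to $R$ if $f^k(z)\in A_{s_k}(R)$ for all $k\ge 0$. The maximum principle gives $s_{k+1}\le s_k+1$, and the problem is to decide which such sequences occur.

The main result of \cite{RS15} is its Theorem~1.1. This provides arbitrarily large values of $R$ and closed annuli $B_n\subset A_n(R)$, centred at $0$ and meeting $J(f)$, such that $f(B_n)\supset B_{n+1}$ for all $n$ and, for infinitely many $n$, the set $f(B_n)$ contains $B_0,\ldots,B_n$ {\it with at most one exception}. If $f$ has a {\mconn} Fatou component, then there is no exception, and these $n$ can be taken to be those for which $A_n(R)$ contains a zero of $f$.

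The exception arises because $f$ may omit a value in $B_n$, and this value may change with $n$. It reappears in the related covering theorem of Sixsmith \cite{S}. It is known to be avoidable in a logarithmic tract, by a covering lemma of Waterman \cite{W}, and for transcendental self-maps of the punctured plane, by a theorem of Mart\'i-Pete \cite{MP}. We show that it can always be avoided.

\begin{theorem}\label{annuli}
For every {\tef} $f$ there are arbitrarily large $R$ with the following property. There exist closed annuli $B_n\subset A_n(R)$, $n\ge 0$, centred at $0$ and meeting $J(f)$, such that
\begin{equation}\label{forward}
f(B_n)\supset B_{n+1},\quad\text{for all }n\ge0,
\end{equation}
and
\begin{equation}\label{back}
f(B_n)\supset B_0\cup B_1\cup\dots\cup B_n,\quad\text{for infinitely many }n.
\end{equation}
\end{theorem}

Given a set $N$ of non-negative integers, we call a sequence $\sigma_0\sigma_1\ldots$ of non-negative integers {\it $N$-admissible} if, for every $k$,
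\[
\sigma_{k+1}=\sigma_k+1,\quad\text{or}\quad \sigma_k\in N\text{ and }\sigma_{k+1}\le\sigma_k.
\]
Theorem~\ref{annuli} removes the exceptions from \cite[Theorem~1.2 and Corollary~1.3(a)]{RS15}.

\begin{corollary}\label{itin}
For $R$ as in Theorem~\ref{annuli} there is an infinite set $N$ such that every $N$-admissible sequence is the annular itinerary of a point of $J(f)$. In particular, there are periodic itineraries of every period, with all terms as large as we please.
\end{corollary}

This is only a sufficient condition, for special $R$ and an unspecified set $N$. Our second theorem describes all itineraries, for all large $R$, in terms of the set
\[
N(R)=\{n\ge 0:|f(z)|\le1\text{ for some }z\in A_n(R)\}.
\]

\begin{theorem}\label{class}
Let $f$ be a {\tef}, let $R$ be sufficiently large and put $N=N(R^2)$. Take itineraries with respect to $R$.
\begin{itemize}
\item[(a)] For every annular itinerary $(s_k)$ there is an $N$-admissible sequence $(\sigma_k)$ with $0\le s_k-\sigma_k\le1$ for all $k$.
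\item[(b)] For every $N$-admissible sequence $(\sigma_k)$ there is a point of $J(f)$ whose annular itinerary satisfies $|s_k-\sigma_k|\le 1$ for all $k$.
\end{itemize}
\end{theorem}

{\it Remark.} An error of $1$ is of the same size as the effect of replacing $R$ by $R^2$. The square in $N(R^2)$ is used to provide a margin at the boundary circles of the partition.

For a large class of functions the description is exact, and the maximum principle is the only constraint.

\begin{theorem}\label{full}
Suppose that there exists $\kappa>1$ such that, for all large $r$, we have $m(s)\le1$ for some $s\in[r,r^\kappa]$. Then, for all large $R$, every sequence of non-negative integers with $s_{k+1}\le s_k+1$ for all $k$ is the annular itinerary of a point of $J(f)$. The hypothesis holds if $f$ is bounded on a curve tending to $\infty$, or if $f$ has finite order and positive lower order.
\end{theorem}

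Closely related results on two-sided estimates for orbits are \cite[Theorem~2]{RS11}, where $s$ must lie in $(r,dr)$ for a constant $d$, and \cite[Theorem~1.2]{W}, which concerns logarithmic tracts.

One would like Theorem~\ref{class} to hold with no error for every $f$, perhaps with a different set $N$. This is false.

\begin{theorem}\label{example}
There is a {\tef} $f$ such that, for all large $R$ and all $L\in\N$, there exists $n>L$ with these properties: $f$ has a zero in $A_n(R)\cap A_n(R^2)$; each of the words
\[
0,1,\ldots,n\qquad\text{and}\qquad n-L,\ldots,n,0
\]
begins the annular itinerary of a point of $J(f)$; and no annular itinerary begins with $0,1,\ldots,n,0$.
\end{theorem}

For this function, no list of permitted words of a fixed length describes the itineraries, whether of all points or of the points of $J(f)$. Also, the error in Theorem~\ref{class}(b) cannot be removed, and \eqref{back} cannot be required for all $n$ such that $A_n(R)$ contains a zero.

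Finally, our method answers the question asked after \cite[Theorem~6.1]{RS15}. The following result is proved there with $M^2(a_k)$ as the upper bound. When $f$ has no {\mconn} Fatou components, a stronger bound is already given by \cite[Theorem~6.2]{RS15}.

\begin{theorem}\label{rate}
For every {\tef} $f$ there exists $R_0>0$ with the following property. If $a_k\ge R_0$ and $a_{k+1}\le M(a_k)$ for all $k\ge0$, then there exists $\zeta\in J(f)$ such that
\[
|f^k(\zeta)|\ge a_k\ \text{ for all }k,\qquad |f^k(\zeta)|\le M(a_k)\ \text{ for infinitely many }k.
\]
\end{theorem}

Our main device is to pull back pairs of points rather than annuli. One point of a pair may be omitted, but the other then has two well separated preimages. Section~\ref{cover} contains the covering results for pairs. Theorem~\ref{annuli} is proved in Section~\ref{sec-annuli}, Theorems~\ref{class} and~\ref{full} in Section~\ref{sec-class}, Theorem~\ref{example} in Section~\ref{sec-example} and Theorem~\ref{rate} in Section~\ref{sec-rate}.

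\section{Covering theorems for pairs}\label{cover}

We call $h(z)=\log|z|$ the {\it height} of $z$, and put
\[
u(t)=\log M(e^t),\qquad \Omega(x)=\{z:|h(z)-x|<1\}.
\]
Thus $h(f(z))\le u(t)$ whenever $h(z)\le t$. The function $u$ is convex and strictly increasing, and $u(t)/t\to\infty$. Hence $u(t+\frac14)-u(t)\to\infty$, and there exists $T\ge10$ such that
\begin{equation}\label{u}
u(t)\ge100t,\quad u(t')-u(t)\ge100(t'-t),\quad \frac{u(t')}{t'}\ge\frac{u(t)}{t},\qquad t'\ge t\ge T;
\end{equation}
see \cite[Lemma~2.1]{RS15}. We use \eqref{u} without comment, often in the form $u(ct)\ge cu(t)$ for $c\ge1$.

A point $v$ is {\it low} if $|f(v)|\le1$. Since $f$ is transcendental, there are low points of arbitrarily large height. Our first lemma is a version of the Harnack estimate used in \cite{RS11,RS15}.

\begin{lemma}\label{harnack}
Let $0<c<1$ and $t\ge T+2\pi/c$. If no low point has height in $((1-c)t,(1+c)t)$, then $\log m(e^t)\ge u(t-2\pi/c)$.
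\end{lemma}

\begin{proof}
The function $\log|f(e^\zeta)|$ is positive and harmonic in the disc of radius $ct$ about a point of the line $\operatorname{Re}\zeta=t$ at which its value is $u(t)$. By Harnack's inequality,
\[
\log m(e^t)\ge\frac{ct-\pi}{ct+\pi}\,u(t)\ge\Bigl(1-\frac{2\pi}{ct}\Bigr)u(t)\ge u(t-2\pi/c).\qedhere
\]
\end{proof}

We give $\C\setminus\{0\}$ the cylindrical metric $d(z,w)=|\operatorname{Log}(z/w)|$, and write $D(c,\rho)$ for an open disc in this metric. We set $d(0,w)=\infty$ for $w\neq0$. Fix $\eta=1/1000$, and say that $z$ and $w$ are {\it separated} if $d(z,w)\ge\eta$.

A {\it pair} is a set $P=\{w_1,w_2\}$ of two distinct points, and we write
\[
W(P)=\max\{|w_1|,|w_2|\},\qquad h(P)=\log W(P),\qquad \delta(P)=|w_1-w_2|.
\]
A separated pair satisfies $\delta(P)\ge\frac12\eta W(P)$. A pair {\it has heights in} an interval if the heights of both its points lie there.

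We use Schottky's theorem in the following form, due to Ahlfors \cite{A}. There is an absolute constant $C_0$ such that, if $g$ is analytic and omits $0$ and $1$ in the unit disc, then
\begin{equation}\label{schottky}
\log^+|g(z)|\le\frac{C_0}{1-|z|}\bigl(1+\log^+|g(0)|\bigr).
\end{equation}
The next lemma is a variant of the hyperbolic metric arguments in \cite[Theorem~3.3]{BRS} and \cite[Theorem~2.2]{RS15}. Arguments of this type in slit annuli appear in \cite{BFP}.

\begin{lemma}\label{path}
There is an absolute constant $\Lambda\ge1$ with the following property. Let $P$ be a pair, with $W=W(P)$ and $\delta=\delta(P)$. Let $\gamma$ be a path from $v$ to $z$ of $d$-length at most $10$, and suppose that no point of $f^{-1}(P)$ is at distance less than $\eta$ from $\gamma$. If $|f(v)|\le3W$, then
\[
\log|f(z)|<\log W+\Lambda\log(4W/\delta).
\]
\end{lemma}

\begin{proof}
The function $g=(f-w_1)/(w_2-w_1)$ omits $0$ and $1$ near $\gamma$, and $|g(v)|\le4W/\delta$. Apply \eqref{schottky} in a chain of discs of radius $\eta$ whose centres are spaced at most $\eta/2$ apart along $\gamma$. This gives $\log^+|g(z)|\le C(1+\log(4W/\delta))$, with $C$ absolute. The result follows because $|f(z)|\le W+2W|g(z)|$ and $4W/\delta\ge2$.
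\end{proof}

We say that $P$ is {\it visible from} $x\ge T$ if
\[
u(x+\tfrac14)\ge h(P)+\Lambda\log\bigl(4W(P)/\delta(P)\bigr).
\]
By increasing $T$, we may assume that a separated pair $P$ is visible from every $x\ge T$ with $h(P)\le u(x)$.

\begin{theorem}\label{pairs}
Let $P$ be a pair, let $x\ge T$ and put $Z=f^{-1}(P)\cap\Omega(x)$.
\begin{itemize}
\item[(a)] If $P$ is separated and $h(P)=u(x)$, then $Z$ contains a separated pair. Both its points can be taken to be separated from two prescribed points $c_1,c_2$.
\end{itemize}
Now suppose instead that $P$ is visible from $x$ and that $|f(v)|\le3W(P)$ for some point $v$ of height $x$.
\begin{itemize}
\item[(b)] If $Z\subset D(c,\rho)$, where $\rho\le10\eta$, then $D(c,\rho+\eta)$ contains $v$ and a preimage of each point of $P$.
\item[(c)] The set $Z$ contains either a separated pair, or a pair $Q\subset D(v,4\eta)$ with $\delta(Q)\ge\delta(P)e^{-u(x+1)}$.
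\end{itemize}
\end{theorem}

\begin{proof}
(a) Otherwise $Z$ is covered by three discs of radius $\eta$. Choose a circle of height in $[x+\frac14,x+\frac12]$, and a radial segment from height $x$ to this circle, both of which miss the concentric discs of radius $2\eta$. At the inner end of the segment we have $|f|\le W(P)$, and at some point of the circle we have $\log|f|\ge u(x+\frac14)$. Since $P$ is visible from $x$, this contradicts Lemma~\ref{path}.

(b) Put $D=D(c,\rho+\eta)$, and choose a circle of height in $[x+\frac14,x+\frac12]$ that misses $\overline D$. Let $v'\notin D$ satisfy $|h(v')-x|\le\frac14$. Join $v'$ to a point of this circle at which $|f|$ is largest, using a radial segment and an arc of the circle, with a detour along $\partial D$ if necessary. By Lemma~\ref{path} and visibility, $|f(v')|>3W(P)$.

It follows that $v\in D$, and then that $|f|>3W(P)$ on $\partial D$. So the disc $\{|w|\le3W(P)\}$ meets the open set $f(D)$ but not its boundary, and therefore lies in $f(D)$.

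(c) If $Z$ contains no separated pair, then $Z\subset D(c,\eta)$ for some $c$. By (b), both points of $P$ have preimages in $D(c,2\eta)\subset D(v,4\eta)$. By Cauchy's estimate, $|f'(z)|\le e^{u(x+1)}$ for $|z|\le e^{x+1/2}$, and this gives the bound for $\delta(Q)$.
\end{proof}

\begin{corollary}\label{twolow}
Let $v,v'$ be low points with $T\le h(v)\le h(v')$ and $d(v,v')\ge9\eta$, and let $P$ be a pair with $h(P)\ge0$.
\begin{itemize}
\item[(a)] If $P$ is visible from $h(v)$, then $f^{-1}(P)$ contains a separated pair with heights in $[h(v)-1,h(v')+1]$.
\item[(b)] If $P$ is separated and $h(P)\le u(y)$, where $y\ge h(v')$, then $f^{-1}(P)$ contains a separated pair with heights in $[h(v)-1,y+1]$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), apply Theorem~\ref{pairs}(c) at $v$ and at $v'$. If neither application gives a separated pair, then we obtain points of $D(v,4\eta)$ and $D(v',4\eta)$, and these are separated. For (b), use (a) if $h(P)\le u(h(v))$, and use Theorem~\ref{pairs}(a) otherwise.
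\end{proof}

The last result of this section supplies points of the Julia set.

\begin{lemma}\label{julia}
\begin{itemize}
\item[(a)] If $x\ge T+2$ and $P$ is a separated pair with heights in $[u(x)-2,u(x)+2]$, then $f^{-1}(P)$ contains a separated pair with heights in $[x-2,x+2]$, whose points are separated from two prescribed points.
\item[(b)] There exists $y_0\ge T+2$ such that, with $y_n=u^n(y_0)$, the set $J(f)$ contains a separated pair with heights in $[y_n-2,y_n+2]$, for each $n\ge0$.
\item[(c)] For any sequences $(c_n)$ and $(c'_n)$ in $\C$ there is an orbit $(p_n)_{n\ge0}$ in $J(f)$ such that $|h(p_n)-y_n|\le2$ and $p_n$ is separated from $c_n$ and $c'_n$, for all $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Theorem~\ref{pairs}(a), since $|u^{-1}(h(P))-x|\le1/50$.

The set $J(f)$ is closed, unbounded and completely invariant. So, by Theorem~\ref{pairs}(a), it contains a separated pair in $\Omega(x)$ for arbitrarily large $x$. By (a), it then contains separated pairs with heights within $2$ of $u^{-i}(x)$, for $i=0,1,\ldots$, until $u^{-i}(x)\in[T+2,u(T+2))$. Let $x\to\infty$ along a sequence for which these final values converge, say to $y_0$. Then (b) follows by compactness.

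For (c), pull back the $n$th pair in (b) $n$ times using (a), and let $n\to\infty$ along a subsequence.
\end{proof}

\section{Proof of Theorem~\ref{annuli}}\label{sec-annuli}

By the result of \cite{RS15} quoted in the introduction, we may assume that $f$ has no {\mconn} Fatou components. Then every annulus centred at $0$ with large enough inner radius meets $J(f)$. So it suffices to find, for arbitrarily large $\alpha$, closed annuli $B_n$ with heights in $u^n([\alpha,\alpha+100])$ that satisfy \eqref{forward} and \eqref{back}. Indeed, $\alpha+101<u(\alpha)$, so $B_n\subset A_n(R)$ with $R=e^{\alpha+101}$.

We call a number $x\ge T$ {\it full} if $f(\Omega(x))\supset\{w:|w|\le\frac12M(e^x)\}$. The key observation is that
\begin{equation}\label{notfull}
\text{if $x$ is not full, then } f(\Omega(x))\supset\{w:h(w)=u(x)\}.
\end{equation}
To see this, let $w'\notin f(\Omega(x))$ with $|w'|\le\frac12M(e^x)$, and let $h(w)=u(x)$. By Theorem~\ref{pairs}(a), $\Omega(x)$ contains a preimage of the separated pair $\{w,w'\}$, and this must be a preimage of $w$.

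For $\alpha\ge T$ and $\beta\ge\alpha+5$, the {\it chain generated by} $[\alpha,\beta]$ is the sequence of annuli $B_n=\{z:\alpha_n\le h(z)\le\beta_n\}$, where
\[
\alpha_0=\alpha,\quad\beta_0=\beta,\quad\alpha_{n+1}=u(\alpha_n+1),\quad\beta_{n+1}=u(\beta_n-1).
\]
By induction,
\begin{equation}\label{chain}
u^n([\alpha+2,\beta-2])\subset[\alpha_n+2,\beta_n-2]\quad\text{and}\quad[\alpha_n,\beta_n]\subset u^n([\alpha,\beta]).
\end{equation}
By \eqref{notfull}, we have $f(B_n)\supset B_{n+1}$ whenever $[\alpha_n+1,\beta_n-1]$ contains no full number. There are now two cases.

\medskip
{\it Case 1: for every large $\alpha$, some interval $u^n([\alpha,\alpha+1])$, $n\ge0$, contains a full number.}

Take $\alpha$ large, and follow the chain generated by $[\alpha,\alpha+5]$. By \eqref{chain}, there is a first $n$ such that $[\alpha_n+1,\beta_n-1]$ contains a full number. Then $f(B_i)\supset B_{i+1}$ for $i<n$, and $f(B_n)$ contains all points of height at most $u(\alpha_n+1)-\log2$. This number exceeds $u(\alpha_n)+5$, and $u(\alpha_n)\ge u^n(\alpha+100)$. So $f(B_n)$ contains $B_0,\ldots,B_n$.

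We discard the rest of the chain and continue with the chain generated by
\[
[u(\alpha_n),u(\alpha_n)+5]\subset u([\alpha_n,\beta_n]),
\]
numbering its annuli from $n+1$. Its first annulus also lies in $f(B_n)$. Repeating this step indefinitely gives the required sequence.

\medskip
{\it Case 2: for arbitrarily large $\alpha$, no interval $u^n([\alpha,\alpha+1])$ contains a full number.}

Replacing $\alpha$ by $u(\alpha)$, we may assume that no interval $u^n([\alpha,\alpha+100])$ contains a full number. Consider the {\it wide} chain $(B_n)$ generated by $[\alpha,\alpha+100]$, and the four {\it narrow} chains generated by
\[
[\alpha+10,\alpha+15],\quad[\alpha+20,\alpha+25],\quad[\alpha+75,\alpha+80],\quad[\alpha+85,\alpha+90].
\]
All five satisfy \eqref{forward}, and we show that one of them satisfies \eqref{back}. By \eqref{chain}, the $n$th annulus of each narrow chain lies in $B_n$. Also, the heights of any two points from different narrow chains differ by at least $5$.

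We claim that, for infinitely many $n$, there is a low point with height in $u^n([\alpha+30,\alpha+70])$. Suppose not, and put $c=10/(\alpha+60)$ and $C=2\pi/c$. If $t\in u^n([\alpha+40,\alpha+60])$, then the last inequality in \eqref{u} gives
\[
[(1-c)t,(1+c)t]\subset u^n([\alpha+30,\alpha+70]).
\]
So, for large $n$, Lemma~\ref{harnack} gives $\log m(e^t)\ge u(t-C)$. The annuli
\[
V_n=\{z:u^n(\alpha+40)+2C<h(z)<u^n(\alpha+60)\}
\]
are therefore non-empty and satisfy $f(V_n)\subset V_{n+1}$, for large $n$. By Montel's theorem they lie in $F(f)$, which is a contradiction. This proves the claim.

Fix such an $n$ and such a low point $v$. It suffices to show that the inclusion in \eqref{back} holds, for this $n$, in at least one of the five chains. Suppose that it fails in the wide chain, so that $f$ omits in $B_n$ a value $w\in B_0\cup\dots\cup B_n$.

By the minimum principle for $f-w$, there cannot be two circles in $B_n$, one on each side of $v$, on which $|f-w|>|f(v)-w|$. Hence, on one side of $v$, every circle in $B_n$ centred at $0$ contains a point at which
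\begin{equation}\label{side}
|f|\le|w|+|f(v)-w|\le3|w|.
\end{equation}
Two of the narrow chains have their $n$th annulus on this side. For one of these, say $(B'_i)$, the value $w$ is separated from every point of every $B'_i$.

Let $w'\in B'_0\cup\dots\cup B'_n$, and choose $x$ with $\Omega(x)\subset B'_n$. The pair $P=\{w,w'\}$ is separated and $h(P)\le u^n(\alpha+100)\le u(x)$, so $P$ is visible from $x$. By \eqref{side} and Theorem~\ref{pairs}(c), $\Omega(x)$ contains a preimage of $P$. Since $w$ is omitted there, $w'\in f(B'_n)$. Thus $f(B'_n)\supset B'_0\cup\dots\cup B'_n$, and the proof of Theorem~\ref{annuli} is complete. \qed

\begin{proof}[Proof of Corollary~\ref{itin}]
We argue as in \cite{RS15}. Let $N$ be the set of $n$ for which the inclusion in \eqref{back} holds. If $(s_k)$ is $N$-admissible, then the non-empty compact sets $E_k=B_{s_k}\cap J(f)$ satisfy $f(E_k)\supset E_{k+1}$. By compactness, some point $\zeta$ has $f^k(\zeta)\in E_k$ for all $k$. To obtain period $p$, repeat the word $n-p+1,\ldots,n$, where $n\in N$ is large.
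\end{proof}

\section{Proofs of Theorems~\ref{class} and~\ref{full}}\label{sec-class}

Put $K=10\Lambda$ and, for $n\ge-1$,
\[
\tau_n=u^n(\log R),\qquad t_n=u^n(2\log R).
\]
We say that the points of $A_n(R^2)$ have {\it level} $n$. Take $R$ so large that $t_{-1}\ge2y_0$, that $\tau_1\ge2Kt_0$, and that there are low points $v_0,v'_0$ of level $0$ with heights at least $T$ and $d(v_0,v'_0)\ge9\eta$. Then $0\in N$ and, by \eqref{u},
\begin{equation}\label{tau}
2\tau_n\le t_n\quad\text{and}\quad2Kt_n\le\tau_{n+1},\qquad n\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{class}(a)]
Let $z$ have itinerary $(s_k)$ and put $\xi_k=h(f^k(z))$. If $\xi_k\ge t_0$ and some low point has height in $(\xi_k/2,2\xi_k)$, then we call $k$ {\it marked} and let $n_k$ be the level of such a point. Otherwise put $n_k=0$. In either case $n_k\in N$.

Fix $L$, let $\sigma_L$ be the level of $f^L(z)$, and define
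\[
\sigma_k=\max\{n_k,\sigma_{k+1}-1\},\qquad k=L-1,\ldots,0.
\]
The word $\sigma_0\ldots\sigma_L$ obeys the admissibility rule. We prove by downward induction that
\begin{equation}\label{shadow}
\xi_k\le2t_{\sigma_k}+14\quad\text{and, if }\sigma_k\ge1,\quad\xi_k\ge\tfrac12t_{\sigma_k-1}.
\end{equation}
This is clear for $k=L$, so let $k<L$.

The upper bound is immediate if $\xi_k<t_0$ or if $k$ is marked. Otherwise Lemma~\ref{harnack}, with $c=\frac12$, gives $\xi_{k+1}\ge u(\xi_k-4\pi)\ge u(\xi_k-14)+14$. Hence
\[
u(\xi_k-14)\le2t_{\sigma_{k+1}}\le2u(t_{\sigma_k})\le u(2t_{\sigma_k}),
\]
as required. The lower bound is immediate if $\sigma_k=n_k\ge1$. If $\sigma_k=\sigma_{k+1}-1\ge1$, then it follows from
\[
u(\xi_k)\ge\xi_{k+1}\ge\tfrac12t_{\sigma_k}\ge u(\tfrac12t_{\sigma_k-1}).
\]

By \eqref{tau} and \eqref{shadow}, we have $\sigma_k\le s_k\le\sigma_k+1$ for $k\le L$. Now let $L\to\infty$ and use a diagonal argument.
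\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}(b)]
For each $n\in N$ with $n\ge1$, fix a low point $v_n$ of level $n$, and put
\[
x_n=h(v_n),\qquad H_n=[t_{n-2}-2,Kt_n].
\]
We call $n$ {\it isolated} if every low point with height in $H_n$ lies in $D(v_n,9\eta)$. If $n$ is not isolated, then we fix a low point $v'_n$ with height in $H_n$ and $d(v_n,v'_n)\ge9\eta$. We count $0$ as not isolated, using the points $v_0,v'_0$ chosen above.

Put $I_0=[0,Kt_0+2]$ and $I_n=[\frac12t_{n-2},Kt_n+2]$ for $n\ge1$. We say that a pair $P$ has {\it type} $n$ if one of the following holds:
\begin{itemize}
\item[(i)] $P$ is separated and has heights in $I_n$;
\item[(ii)] $n\in N$ is isolated, $P\subset D(v_n,4\eta)$ and $\delta(P)\ge e^{-2u(x_n+1)}$.
\end{itemize}
In both cases $P$ has heights in $I_n$.

\medskip
{\it Claim. Suppose that $\ell=n+1$, or that $n\in N$ and $\ell\le n$. If $P$ has type $\ell$, then $f^{-1}(P)$ contains a pair of type $n$.}
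\medskip

The claim implies the theorem. Indeed, for each $L$, Lemma~\ref{julia}(b) gives a pair of type $\sigma_L$ in $J(f)$, because some $y_j$ lies in $[t_{\sigma_L-1},t_{\sigma_L}]$. Pulling this pair back gives a point $\zeta\in J(f)$ with $h(f^k(\zeta))\in I_{\sigma_k}$ for $k\le L$. By compactness there is such a point for all $k$ simultaneously, and \eqref{tau} then gives $|s_k-\sigma_k|\le1$.

To prove the claim, suppose first that $P$ satisfies (i), and note that
\[
0\le h(P)\le Kt_{n+1}+2\le u(Kt_n+1).
\]

If $n\notin N$, then $n\ge1$ and $\ell=n+1$, so both points of $P$ have height at least $\frac12t_{n-1}\ge u(\frac12t_{n-2})$. All their preimages therefore have height at least $\frac12t_{n-2}$, and Theorem~\ref{pairs}(a) gives a pair of type $n$.

If $n\in N$ is not isolated, then we use Corollary~\ref{twolow}(b) with $y=Kt_n+1$.

If $n$ is isolated, then we use Theorem~\ref{pairs}(a) when $h(P)>u(x_n)$. When $h(P)\le u(x_n)$ we use Theorem~\ref{pairs}(c) at $v_n$, noting that $\delta(P)\ge\eta/2\ge e^{-u(x_n+1)}$.

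Now suppose that $P$ satisfies (ii), so that $\ell\ge1$ is isolated, and fix $w\in P$. There are two cases.

\medskip
{\it Case 1: $x_\ell\ge t_{n-1}-1$.} Put $x=u^{-1}(h(w))$, so that $t_{\ell-2}-1<x<t_{\ell-1}+1$. The annulus $\Omega(x)$ has heights in $H_\ell$ and misses $D(v_\ell,9\eta)$, so it contains no zero of $f$. Theorem~\ref{pairs}(a), applied to $\{0,w\}$, therefore gives a separated pair of preimages of $w$ in $\Omega(x)$. Their heights are positive and less than $t_{\ell-1}+2\le t_n+2$. If $n\ge1$, then they also exceed $u^{-1}(t_{n-1}-2)-1\ge t_{n-2}-2$. So this pair has type $n$.

\medskip
{\it Case 2: $x_\ell<t_{n-1}-1$.} Here $\ell<n$, so $n\in N$. Also $v_n\notin D(v_\ell,9\eta)$ and $\ell$ is isolated, so $x_n>Kt_\ell$. The pair $P$ is visible from every $x\ge Kt_\ell$, because $h(P)\le t_\ell+1$ and $\delta(P)\ge e^{-2u(t_\ell+1)}$, which give
\[
h(P)+\Lambda\log\frac{4W(P)}{\delta(P)}\le4\Lambda\,u(t_\ell+1)\le u(Kt_\ell).
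\]
Apply Theorem~\ref{pairs}(c) at $v_n$. If we obtain a separated pair, then it has type $n$. Otherwise we obtain a pair $Q\subset D(v_n,4\eta)\cap f^{-1}(P)$ with
\[
\delta(Q)\ge e^{-2u(x_\ell+1)-u(x_n+1)}\ge e^{-2u(x_n+1)}.
\]
This has type $n$ if $n$ is isolated, so suppose that $n$ is not isolated.

If $h(v'_n)>Kt_\ell$, then Corollary~\ref{twolow}(a) gives a pair of type $n$. Otherwise $h(v'_n)\in H_\ell$, so $v'_n\in D(v_\ell,9\eta)$ and hence $x_\ell\ge t_{n-2}-3$.

In this last situation we observe that $w$ has a preimage in $\Omega(x_\ell)$. If it did not, then all preimages of $\{0,w\}$ in $\Omega(x_\ell)$ would be zeros of $f$, and so would lie in $D(v_\ell,9\eta)$. Since $\{0,w\}$ is visible from $x_\ell$, Theorem~\ref{pairs}(b) would then give a preimage of $w$ in $D(v_\ell,10\eta)\subset\Omega(x_\ell)$, a contradiction. A preimage of $w$ in $\Omega(x_\ell)$ and a point of $Q$ form a separated pair with heights in $I_n$. This proves the claim.
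\end{proof}

\begin{proof}[Proof of Theorem~\ref{full}]
If $R$ is large, then for every $n\ge0$ there are low points $v_n$ and $v'_n$ with
\[
h(v_n)\in[2\tau_{n-1},2\kappa\tau_{n-1}],\qquad h(v'_n)\in[3\kappa\tau_{n-1},3\kappa^2\tau_{n-1}].
\]
Moreover, all points with height in $I'_n=[\tau_{n-1},3\kappa^2\tau_{n-1}+2]$ lie in $A_n(R)$.

Let $P$ be a separated pair with $0\le h(P)\le3\kappa^2\tau_n+2$. By Corollary~\ref{twolow}(b), with $y=3\kappa^2\tau_{n-1}+1$, the set $f^{-1}(P)$ contains a separated pair with heights in $I'_n$. This applies to every separated pair with heights in $I'_\ell$, where $\ell\le n+1$. It also applies to the pair in $J(f)$ with heights near $y_0$, given by Lemma~\ref{julia}(b). Starting from the latter and pulling back, we realise any initial word $s_0\ldots s_L$ by a point of $J(f)$ with $h(f^k(\zeta))\in I'_{s_k}$ for $k\le L$. The first statement follows by compactness.

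If $f$ is bounded on a curve tending to $\infty$, then $m(r)$ is bounded, and Lemma~\ref{harnack} gives the hypothesis with $\kappa=3$. If $f$ has finite order and positive lower order, then $u(qt)/u(t)\to\infty$ for some $q>1$. If no low point has height in $(t/2,2qt)$, then Harnack's inequality for $\log|f(e^\zeta)|$ in the corresponding strip gives $u(qt)\le Cu(t)$, where $C$ depends only on $q$. So the hypothesis holds with $\kappa=4q$.
\end{proof}

\section{Proof of Theorem~\ref{example}}\label{sec-example}

We take
\[
f(z)=i\prod_{k=1}^\infty\Bigl(1+\frac{z}{r_k}\Bigr),
\]
where $r_1=r_2=1$ and the other $r_k>0$ are chosen below. Then $M(r)=\prod(1+r/r_k)\ge(1+r)^2$. This maximum is attained only at $z=r$, and $f(r)$ is imaginary. The factor $i$ is used for the same purpose in the examples of Sixsmith \cite{S}.

Write $M_k$ for the $k$th partial product of $M$, and let $(\lambda_k)_{k\ge3}$ be dense in $[2,\infty)$. Suppose that $r_1,\ldots,r_{k-1}$ have been chosen. For each $n\ge 1$, the quantity $M_k^n(\lambda_k)$ is a continuous decreasing function of $r_k$, so the equation $M_k^n(\lambda_k)=r_k$ has a solution. This solution is at least $M_{k-1}^n(\lambda_k)$, and so tends to infinity with $n$. We choose $n=n_k\ge k$ so large that the solution $r_k$ satisfies
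\[
M_k^2(r_{k-1})<r_k\quad\text{and}\quad M_k^{n_k}(\lambda_k-1/k)<r_k.
\]
If each $r_k$ is large enough in terms of its predecessors, then the product converges and these strict inequalities remain true with $M$ in place of $M_k$. Since $M\ge M_k$, we obtain
\begin{equation}\label{zeros}
M^2(r_{k-1})<r_k=M^{n_k}(\mu_k),\quad\text{where }\lambda_k-1/k<\mu_k\le\lambda_k.
\end{equation}
In particular, $r_k\ge4r_{k-1}$ for $k\ge3$, and every open interval in $[2,\infty)$ contains $\mu_k$ for infinitely many $k$.

Fix $L$ and a large $R$. For $|z|\le R$, the equality $|f^2(z)|=M^2(R)$ would require both $z=R$ and $f(z)=M(R)$, which is impossible. So there exists $R_1\in(R/2,R)$ such that
\begin{equation}\label{loss}
|f^n(z)|\le M^n(R_1),\quad\text{for }|z|\le R,\ n\ge2.
\end{equation}
Fix a closed interval of positive length in $(R_1,R)$, take a large $k$ such that $\mu_k$ lies in it, and put $n=n_k$. The zero $-r_k$ lies in $A_n(R)\cap A_n(R^2)$. By \eqref{u} and \eqref{zeros}, we have $2M^n(R_1)\le r_k$ and $2r_{k-1}\le M^{n-1}(R)$.

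Suppose that $z\in A_0(R)$ and $w=f^n(z)\in A_n(R)$. Then $2r_{k-1}\le|w|\le r_k/2$, by \eqref{loss}, and so
\[
|f(w)|\ge(|w|-1)^2\prod_{j=0}^\infty\bigl(1-\tfrac12\,4^{-j}\bigr)>R,
\]
if $k$ is large. Thus no itinerary begins with $0,1,\ldots,n,0$.

It remains to realise the two shorter words. Let $k$ now be any large index with $\mu_k\in[R^{1/2},R]$. Apply Theorem~\ref{pairs}(c) at $-r_k$ to the pair in $J(f)$ with heights near $y_0$. This gives $w\in J(f)\cap\Omega(\log r_k)$ with $f(w)\in A_0(R)$. By \eqref{zeros}, $f$ has no zeros in $\Omega(u^{-1}(h(w)))$. So, by Theorem~\ref{pairs}(a) applied to $\{0,w\}$, this annulus contains a separated pair of preimages of $w$. Repeated use of Lemma~\ref{julia}(a) now gives $z\in J(f)$ such that
\[
|h(f^j(z))-u^j(\log\mu_k)|\le2\ \text{ for }0\le j\le n_k,\quad\text{and}\quad f^{n_k+1}(z)\in A_0(R).
\]

For the index $k$ chosen earlier, provided that it is large enough, this implies that $f^j(z)\in A_j(R)$ for $n-L\le j\le n$. So the itinerary of $f^{n-L}(z)$ begins with $n-L,\ldots,n,0$. If instead we take an index $k'$ with $\mu_{k'}\in(R^{1/2},2R^{1/2})$ and $n_{k'}\ge n$, then we obtain a point of $J(f)$ whose itinerary begins with $0,1,\ldots,n$. \qed

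\section{Proof of Theorem~\ref{rate}}\label{sec-rate}

Let $(y_n)$ be as in Lemma~\ref{julia}, and put $R_0=e^{y_0+2}$ and $b_k=\log a_k$. Thus $b_k\ge y_0+2$ and $b_{k+1}\le u(b_k)$.

Let $E$ be the set of points $z$ such that $|z|=a_k$ and $|f(z)|=M(a_k)$ for some $k$. Since $f$ is not a monomial, each circle contains only finitely many such points; this fact is exploited in a similar way in \cite{S}. So $\bigcup_{j\ge0}f^{-j}(E)$ is a countable set $\{e_0,e_1,\ldots\}$.

Apply Lemma~\ref{julia}(c) with $c_n=f^n(e_n)$ to obtain an orbit $(p_n)$. Apply it again, with the same $c_n$ and with $c'_n=p_n$, to obtain an orbit $(q_n)$. Neither $p_0$ nor $q_0$ is one of the points $e_n$, so neither orbit meets $E$. Each $p_n$ is separated from each $q_{n'}$, by construction if $n=n'$ and by comparing heights otherwise.

For $k\ge0$, let $i(k)$ be the least $i\ge 0$ such that
\[
h(p_{i+j})>b_{k+j},\quad\text{for all }j\ge0.
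\]
Any $i$ with $y_i-2>b_k$ has this property, because $y_{n+1}-2\ge u(y_n-2)$. On the other hand, $i=0$ does not. By minimality, $h(p_{i(k)-1+j})\le b_{k+j}$ for some $j$. Since the orbit avoids $E$, we deduce that
\begin{equation}\label{good}
h(p_{i(k)+j})<u(b_{k+j}),\quad\text{for some }j\ge0.
\end{equation}
Define $i'(k)$ in the same way for $(q_n)$, so that the analogue of \eqref{good} holds, and put $P_k=\{p_{i(k)},q_{i'(k)}\}$. The sequences $k-i(k)$ and $k-i'(k)$ are non-decreasing. Also $|i(k)-i'(k)|\le1$, because $h(q_{n+1})>h(p_n)$ and $h(p_{n+1})>h(q_n)$.

We call a point $z$ {\it high} if $h(f^k(z))>b_k$ for all $k\ge0$.

\begin{lemma}\label{land}
Let $z\in J(f)$ be high, and suppose that
\begin{equation}\label{gap}
h(f^k(z))\ge h(P_k)+2^k,\quad\text{for all large }k.
\end{equation}
Then, for each $k_0$, every neighbourhood of $z$ contains a high point $z'$ such that $f^k(z')\in P_k$ for some $k\ge k_0$.
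\end{lemma}

\begin{proof}
Suppose that some neighbourhood $V$ contains no such point. We may assume that $k_0$ is as large as we please. Put
\[
\Delta_k=\{\zeta:|\zeta-z|<\rho(1+1/k)\},
\]
where $\rho$ is so small that $\Delta_{k_0}\subset V$ and $h(f^j)>b_j$ on $\Delta_{k_0}$ for $j<k_0$. We show by induction on $k\ge k_0$ that $h(f^j)>b_j$ on $\Delta_k$ for all $j<k$.

Assume this for $k$, and write $P_k=\{w_1,w_2\}$. A point of $\Delta_k$ that is mapped into $P_k$ by $f^k$ would be high. Hence $g=(f^k-w_1)/(w_2-w_1)$ omits $0$ and $1$ in $\Delta_k$.

Suppose that $h(f^k(\zeta))\le b_k$ for some $\zeta\in\Delta_{k+1}$. Since $P_k$ is separated and $h(P_k)>b_k$, we have $|g(\zeta)|\le4/\eta$. The ratio of the radii of $\Delta_{k+1}$ and $\Delta_k$ is $1-(k+1)^{-2}$. So \eqref{schottky}, applied after an automorphism of $\Delta_k$ that exchanges $z$ and $\zeta$, gives $\log|g(z)|\le C(k+1)^2$, with $C$ absolute. But $|g(z)|\ge\frac12(e^{2^k}-1)$ by \eqref{gap}, which is a contradiction if $k_0$ is large. This completes the induction.

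Hence all the iterates of $f$ have modulus greater than $1$ on $\{|\zeta-z|<\rho\}$. By Montel's theorem $z\in F(f)$, a contradiction.
\end{proof}

Since $h(P_k)\le y_{i(k)+1}+2$, condition \eqref{gap} holds if there is an integer $s$ such that, for all large $k$,
\begin{equation}\label{shift}
f^k(z)\in\{p_{k+s},q_{k+s}\}\quad\text{and}\quad k+s\ge i(k)+2.
\end{equation}
In particular, the lemma applies to the high point $z_0=p_{i(0)+2}$.

Suppose first that $k-i(k)$ is bounded. Then $k-i(k)$ and $k-i'(k)$ are both constant for $k\ge k_0$, say. Let $\zeta\in J(f)$ be the high point given by Lemma~\ref{land} for $z_0$ and this $k_0$. Either $f^k(\zeta)=p_{i(k)}$ for all large $k$, or $f^k(\zeta)=q_{i'(k)}$ for all large $k$. By \eqref{good} or its analogue, $h(f^k(\zeta))<u(b_k)$ for infinitely many $k$, as required.

Now suppose that $k-i(k)\to\infty$. Then \eqref{shift} holds for every point whose orbit eventually joins $(p_n)$ or $(q_n)$, so Lemma~\ref{land} can be applied repeatedly. Using \eqref{good}, we construct high points $z_\nu\in J(f)$ of this kind, times $k_1<k_2<\cdots$, and nested closed discs $U_\nu$ centred at $z_\nu$ with radii tending to $0$, such that
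\[
h(f^k)>b_k\ \text{ for }k\le k_\nu,\quad\text{and}\quad h(f^{k_\nu})<u(b_{k_\nu}),\quad\text{throughout }U_\nu.
\]
Indeed, given $z_{\nu-1}$, the lemma and \eqref{good} provide $z_\nu$ arbitrarily close to it and $k_\nu$ arbitrarily large. The displayed inequalities are finite in number and hold strictly at $z_\nu$, so they hold on a small disc $U_\nu$. The point $\zeta$ common to all the discs $U_\nu$ lies in $J(f)$ and has the required properties. \qed

\end{document}
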